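\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Components of tilting graphs]{Connected components of tilting graphs of hereditary algebras}
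\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite connected acyclic quiver and $k$ an algebraically closed field. We prove Unger's conjecture that the tilting graph of $kQ$ is disconnected whenever $Q$ is wild. If $Q$ has at least three vertices, there are in fact infinitely many components. This completes the proof of the Happel--Unger conjecture on tilting graphs of hereditary categories. The proof rests on a description of the components, for arbitrary $Q$, in terms of tilting modules over proper subquivers. We also determine the quivers for which every component has only finitely many non-saturated vertices.
\end{abstract}

\maketitle

\section{Introduction}

The tilting graph of a hereditary abelian category has the basic tilting objects as vertices. Two of them are adjacent if they differ in exactly one indecomposable summand. This graph goes back to Riedtmann and Schofield~\cite{RS} and to Happel and Unger~\cite{HU2,HU3}. The first question about it is whether it is connected, and positive answers underlie the categorification of acyclic and tubular cluster algebras ({\it cf.}~\cite{BMRRT,BKL}).

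Let $\mh$ be a connected hereditary abelian category with a tilting object over an algebraically closed field $k$. Happel and Unger~\cite{HU2} answered the question when $\mh$ is derived equivalent to a hereditary algebra that is not wild. Otherwise $\mh$ is derived equivalent to a wild hereditary algebra, or to a tubular or wild weighted projective line. For these cases they conjectured that the tilting graph is connected precisely when $\mh$ has no nonzero projective object (we follow the formulation in~\cite[Section 1]{FG}).

Sufficiency is known. It is due to Happel and Unger~\cite{HU2} in the first case, to Barot, Kussin and Lenzing~\cite{BKL} in the tubular case, and to Fu and Geng~\cite{FG} in general. Geng~\cite{G} gave a second proof in the tubular case, by showing that the tilting bundles already span a connected graph. Necessity is a conjecture of Unger~\cite{U1} from 1993: {\it the tilting graph of a wild hereditary algebra is never connected}. It is elementary for quivers with two vertices, and quivers with three vertices were studied in~\cite{U3}. We prove the conjecture in the following strong form, where $\cg(Q)$ denotes the tilting graph of $\mod kQ$.

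\begin{thm}(see Theorem~\ref{wild})\label{A}
Let $Q$ be a connected wild acyclic quiver. Then $\cg(Q)$ has two connected components if $Q$ has two vertices, and infinitely many otherwise.
\end{thm}

Consequently the Happel--Unger conjecture holds (Corollary~\ref{HUconj}).

We obtain Theorem~\ref{A} by determining the components of $\cg(Q)$ for every acyclic quiver $Q$ with $n\ge2$ vertices. A {\it boundary module} is a basic tilting module over one of the subquivers $Q\setminus i$, where $i$ is a vertex. A boundary module $U$ has a unique completion to a basic tilting $kQ$-module $U^+$. The {\it boundary graph} $\cb(Q)$ has the boundary modules as vertices. Two distinct ones are adjacent if they share a summand $R$ with $n-2$ indecomposable summands such that $R^\perp$ is representation-finite. This condition can be read off from one value of the Euler form (Lemma~\ref{criterion}).

\begin{thm}(see Theorem~\ref{components})\label{B}
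The assignment $U\mapsto U^+$ induces a bijection between the connected components of $\cb(Q)$ and those of $\cg(Q)$.
\end{thm}

The modules $U^+$ are the {\it non-saturated} vertices of $\cg(Q)$, that is, those with fewer than $n$ neighbours. It is known that each component contains one~\cite{U2,HU3}, so the new assertion in Theorem~\ref{B} is injectivity. Happel and Unger~\cite{HU3} also raised the question whether each component contains only finitely many. As we recall it, Y.~Yang confirmed this for non-wild quivers and for $n\le3$, and found a counterexample with $n=4$; we do not use that work. Theorem~\ref{B} leads to the complete answer.

\begin{thm}(see Theorem~\ref{finite})\label{C}
Every component of $\cg(Q)$ has only finitely many non-saturated vertices if and only if, for each vertex $i$, deleting $i$ and its neighbours from $Q$ leaves a (possibly empty) disjoint union of Dynkin quivers.
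\end{thm}

To prove Theorem~\ref{B}, we view tilting modules as simplices inside the simplex $\Delta$ of normalized dimension vectors, as in~\cite{DW}. The boundary of $\Delta$ is cut into pieces by the set where walls of arbitrarily large modules accumulate. We contract this set into Kac's imaginary cone, up to a small error, without meeting a given path of tilting modules. Such a path therefore cannot join two different pieces. The convexity of the imaginary cone~\cite{K2} and Schofield's theorem on general quotients~\cite{S} are the main inputs. Separation phenomena in exchange graphs of wild quivers were found by a different method in Warkentin's work on forks~\cite{W}.

Section~\ref{prelim} collects the results we use. In Section~\ref{boundary} we study the boundary graph and prove Theorem~\ref{B}. Section~\ref{nonsat} proves Theorem~\ref{C}, and Section~\ref{disconnected} proves Theorem~\ref{A}.

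\medskip
\noindent{\bf Notation}.
Throughout, $Q$ is an acyclic quiver with vertices $1,\dots,n$, where $n\ge2$, and modules are finite dimensional representations of $Q$ over $k$. Subquivers are full. We write $P_i$ and $I_i$ for the indecomposable projective and injective modules, and $e_i$ for the standard basis of $\R^n$. The Euler form is $\la x,y\ra=\sum_ix_iy_i-\sum_{i\to j}x_iy_j$. We put $q(x)=\la x,x\ra$, $(x,y)=\la x,y\ra+\la y,x\ra$ and $|x|=\sum_i|x_i|$. Inside these expressions a module stands for its dimension vector. We fix $C\ge1$ with $|\la x,y\ra|\le C|x||y|$ for all $x,y$. The number of indecomposable summands of a basic module $M$ is $\#M$.

\section{Preliminaries}\label{prelim}

\subsection{Tilting modules and clusters}
A module $M$ is {\it rigid} if $\Ext^1(M,M)=0$, and {\it exceptional} if it is also indecomposable. A rigid module is determined by its dimension vector, and $q(M)=1$ if $M$ is exceptional. A basic rigid module is {\it tilting} if $\#M=n$. If $\#M=n-1$, then $M$ has two completions to a basic tilting module when it is sincere, and one otherwise~\cite{HU1,RS}.

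A {\it cluster} is a pair $(M,E)$, where $M$ is basic rigid, $E$ is a set of vertices at which $M$ vanishes, and $\#M+|E|=n$. Its {\it members} are the indecomposable summands of $M$ and the elements of $E$. The {\it class} of a summand is its dimension vector, and the class of $i\in E$ is $-\dv P_i$. The {\it cone} of a cluster is the convex cone generated by these classes. Let $\mc(Q)$ be the graph of clusters, two being adjacent if they share exactly $n-1$ members. Thus $\cg(Q)$ is the full subgraph given by $E=\emptyset$.

\begin{lem}\cite{BMRRT,AIR,DIJ}\label{fan}
The graph $\mc(Q)$ is connected, and any $n-1$ members of a cluster lie in exactly one other cluster. The classes of the members of a cluster form a basis of $\Z^n$. The cones of two clusters intersect in the face generated by their common members.
\end{lem}

\subsection{Perpendicular categories}
For a module $M$, let $M^\perp$ be the category of modules $X$ with $\Hom(M,X)=0=\Ext^1(M,X)$.

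\begin{lem}\cite{GL,J}\label{perp}
Let $M$ be basic rigid. Then $M^\perp$ is an exact abelian subcategory closed under extensions, and $M^\perp\simeq\mod kQ_M$ for an acyclic quiver $Q_M$ with $n-\#M$ vertices. The clusters containing $M$ span a subgraph of $\mc(Q)$ isomorphic to $\mc(Q_M)$.
\end{lem}

If $Q_M$ has two vertices and $m$ arrows, then $\mc(Q_M)$ is a square for $m=0$, a pentagon for $m=1$, and a doubly infinite path for $m\ge2$.

\subsection{Semistable modules and general quotients}
Let $x\in\R^n$. A module $X$ is {\it $x$-semistable} if $\la x,X\ra=0$ and $\la x,X'\ra\ge0$ for all quotients $X'$ of $X$. The {\it wall} of $X\ne0$ is the set of such $x$.

\begin{lem}\cite{A,BST}\label{walls}
\begin{itemize}
\item[(1)] The connected components of the complement of the closure of the union of all walls are the interiors of the cones of clusters.
\item[(2)] Let $M$ be basic rigid, and let $x$ be a linear combination of the dimension vectors of all its indecomposable summands with positive coefficients. Then the $x$-semistable modules are the objects of $M^\perp$.
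\end{itemize}
\end{lem}

The next lemma combines Theorems 3.3 and 5.4 of~\cite{S}; see~\cite{CB2} for arbitrary characteristic.

\begin{lem}\label{schofield}
Let $z\in\N^n$, and let $X$ be a module with $\la z,X'\ra\ge0$ for all quotients $X'$ of $X$. Then every module of dimension vector $z+\dv X$ has a quotient of dimension vector $\dv X$.
\end{lem}

\subsection{Roots and Coxeter transformations}
The following is a form of the convexity of the imaginary cone ({\it cf.}~\cite[\S5.8]{K2}).

\begin{lem}\label{imaginary}
For every $\eta>0$ there is an integer $N$ such that $q\le\eta$ on the convex hull of the vectors $\dv X/|X|$, where $X$ runs through the indecomposable modules with $|X|\ge N$.
\end{lem}
\begin{proof}
Let $W$ be the Weyl group and $Z=\{x\in\R^n\mid wx\in\R^n_{\ge0}\text{ for all }w\in W\}$. This is a closed convex cone. For $x\in Z$, choose $x'$ of minimal norm in the closure of $Wx$. Since $|x'|\le|s_ix'|=|x'|-(x',e_i)$, we have $(x',e_i)\le0$ for all $i$. Hence $2q(x)=2q(x')=\sum_ix'_i(x',e_i)\le0$.

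Dimension vectors of indecomposables are positive roots~\cite{K1}, and each $w\in W$ makes only finitely many positive roots negative. So every limit of vectors $\dv X/|X|$ with $|X|\to\infty$ lies in the compact convex set $\{x\in Z\mid |x|=1\}$. If this set is empty, the assertion is vacuous for large $N$. Otherwise it has a convex neighbourhood on which $q\le\eta$, and this neighbourhood contains $\dv X/|X|$ once $|X|$ is large.
\end{proof}

\begin{lem}\label{growth}
Let $Q'$ be a connected acyclic quiver which is not Dynkin, and let $\Phi$ be its Coxeter transformation, induced by $\tau$. Let $X$ be an indecomposable $kQ'$-module. If $Q'$ is Euclidean with null root $\delta$, assume that $\la\delta,X\ra\ne0$. Then, as $m\to\infty$, the coordinates of $\Phi^{-m}\dv X$ either all tend to $+\infty$ or all tend to $-\infty$.
\end{lem}
\begin{proof}
In the Euclidean case there are $h\ge1$ and $c\ne0$ with $\Phi^{-h}x=x+c\la\delta,x\ra\delta$ for all $x$~\cite{DR}. In the wild case there is $\rho>1$ such that $\rho^{-m}\dv\tau^{-m}X$ converges to a strictly positive vector whenever $X$ is not preinjective (\cite{PT}, \cite[Section 3]{Ke}). If $X$ is preinjective, then $-\Phi^{-m}\dv X$ is the dimension vector of a projective module for some $m$, and the same result applies.
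\end{proof}

We also use the following standard fact. A quiver which is not a disjoint union of Dynkin quivers has a subquiver that is Euclidean or consists of two vertices joined by at least two arrows.

\section{The boundary graph}\label{boundary}

\subsection{Boundary modules}

\begin{df}
A boundary module is a non-sincere basic rigid module $U$ with $\#U=n-1$. Two distinct boundary modules are adjacent in $\cb(Q)$ if they have a common summand $R$ such that $\#R=n-2$ and $R^\perp$ is representation-finite.
\end{df}

By linear independence, a boundary module $U$ vanishes at exactly one vertex $i$, and it is a tilting module over $Q\setminus i$. It lies in the two clusters $(U^+,\emptyset)$ and $(U,\{i\})$, and $U^\perp=\add I_i$.

\begin{lem}\label{onto}
The assignment $U\mapsto U^+$ induces a surjection from the set of components of $\cb(Q)$ to the set of components of $\cg(Q)$.
\end{lem}
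\begin{proof}
Let $U$ and $U'$ be adjacent, with common summand $R$. By Lemma~\ref{perp}, the members that can be added to $R$ form a cycle of length $4$ or $5$, whose edges are the clusters containing $R$. Those members that are not modules are the vertices at which $R$ vanishes. There are one or two of them, and if there are two, they are adjacent in the cycle. Deleting them leaves a path whose edges are tilting modules. Its two ends $X,X'$ are the only modules adjacent to a deleted member, so $\{U,U'\}=\{R\oplus X,R\oplus X'\}$. Hence $U^+$ and $U'^+$ are connected in $\cg(Q)$.

Given a tilting module $T$, take a path in $\mc(Q)$ from $T$ to $(0,\{1,\dots,n\})$. The first cluster on it with $E\ne\emptyset$ has the form $(U,\{i\})$, and the preceding one is $U^+$. This proves surjectivity.
\end{proof}

\begin{lem}\label{criterion}
Let $R$ be a basic rigid module with $\#R=n-2$ which vanishes at $i$. Let $S$ be the unique indecomposable module in $R^\perp\cap\mod k(Q\setminus i)$. Then $R^\perp$ is representation-finite if and only if $|\la I_i,S\ra|\le1$.
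\end{lem}
\begin{proof}
By Lemma~\ref{perp} for $Q\setminus i$, the module $S$ exists, is unique, and is exceptional. Both $S$ and $I_i$ belong to $R^\perp$, and $\la S,I_i\ra=0$. Their Gram matrix for the Euler form has determinant $1$, so they form a basis of $K_0(R^\perp)$. Let $m$ be the number of arrows of $Q_R$. Computing the determinant of $(-,-)$ in this basis and in the basis of simple objects gives $4-\la I_i,S\ra^2=4-m^2$.
\end{proof}

\subsection{The limit set of the walls}
Put $\Delta=\{x\in\R^n_{\ge0}\mid |x|=1\}$. For a nonzero basic rigid module $M$, let $\sigma(M)\subset\Delta$ be the simplex spanned by the normalized dimension vectors of its indecomposable summands. It lies in $\partial\Delta$ if and only if $M$ is not sincere.

\begin{df}
Let $Y$ be the set of points $y\in\partial\Delta$ such that every neighbourhood of $y$ in $\R^n$ meets walls of indecomposable modules of arbitrarily large dimension.
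\end{df}

The set $Y$ is closed, hence compact.

\begin{lem}\label{pieces}
Let $n\ge3$, let $U,U'$ be boundary modules, and let $a,b$ be the barycentres of $\sigma(U),\sigma(U')$. Then $a,b\notin Y$. If $a$ and $b$ lie in the same component of $\partial\Delta\setminus Y$, then $U$ and $U'$ lie in the same component of $\cb(Q)$.
\end{lem}
\begin{proof}
The cones of the two clusters containing $U$ cover a neighbourhood of $a$. By Lemma~\ref{walls}, any module that is semistable at a point near $a$ belongs to $U^\perp=\add I_i$. So $a\notin Y$, and likewise $b\notin Y$.

Let $y\in\partial\Delta\setminus Y$. In a small ball around $y$, all walls lie in finitely many hyperplanes. By Lemma~\ref{walls}(1), the ball is covered by the cones of finitely many clusters. The cone of $(M,E)$ meets $\Delta$ in $\sigma(M)$, as one sees from the coordinates in $E$. Hence a neighbourhood of $y$ in $\partial\Delta$ is covered by finitely many simplices $\sigma(M)$ with $M$ non-sincere. Those of dimension less than $n-2$ are not needed for the cover, so we may take all these $M$ to be boundary modules.

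Now join $a$ to $b$ by a polygonal path in general position in the $(n-2)$-manifold $\partial\Delta\setminus Y$. It runs through finitely many simplices of boundary modules. It passes from one to the next at a relative interior point $y$ of a common face $\sigma(R)$ with $\#R=n-2$. All objects of $R^\perp$ are $y$-semistable, and $y\notin Y$. So the indecomposables in $R^\perp$ have bounded dimension, and $R^\perp$ is representation-finite. Thus consecutive boundary modules are adjacent in $\cb(Q)$.
\end{proof}

\subsection{Contracting the limit set}

\begin{lem}\label{quotient}
Let $T$ be a basic tilting module, $M\in\add T$, and $X$ a quotient of $M$. Then $\la M,X\ra\ge|X|^2/|T|^2$. In particular $q\ge1/|T|^2$ on $\sigma(T)$.
\end{lem}
\begin{proof}
Write $M=\bigoplus_jT_j^{m_j}$ and put $h_j=\dim_k\Hom(T_j,X)$. Since $kQ$ is hereditary, $\Ext^1(T,X)=0$. Hence $\la M,X\ra=\sum_jm_jh_j$. The image of $T_j^{m_j}$ in $X$ has dimension at most $|T_j|\min(m_j,h_j)$. Therefore $\min(m_j,h_j)\ge|X|/|T|$ for some $j$, which gives the inequality. The last assertion follows by taking $X=M$, because rational points are dense in $\sigma(T)$.
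\end{proof}

Let $n\ge3$. Let $U\ne U'$ be boundary modules, and let $U^+=T^0,T^1,\dots,T^l=U'^+$ be a simple path in $\cg(Q)$. Define $\gamma$ to be the polygonal arc through the following points, in order: the barycentre $a$ of $\sigma(U)$, the barycentres of
\[
\sigma(T^0),\quad\sigma(T^0)\cap\sigma(T^1),\quad\sigma(T^1),\quad\dots,\quad\sigma(T^l),
\]
and the barycentre $b$ of $\sigma(U')$. The common summand of two adjacent tilting modules is sincere, so $\gamma\cap\partial\Delta=\{a,b\}$. By Lemma~\ref{fan}, the union of the $\sigma(T^r)$ is a neighbourhood of $\gamma$ in $\Delta$.

\begin{prop}\label{contract}
Suppose that $Y\ne\emptyset$. Then $Y$ has an open neighbourhood $V$ in $\partial\Delta\setminus\{a,b\}$ such that the inclusion $V\to\Delta\setminus\gamma$ is homotopic to a constant map.
\end{prop}
\begin{proof}
By Lemma~\ref{pieces}, the distance from $Y$ to $\gamma$ is positive; call it $3t_0$. Note that $t_0<1$. Put
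\[
L=\max_r|T^r|,\qquad\eta=t_0^2/(2L^2),
\]
and choose $N$ for this $\eta$ by Lemma~\ref{imaginary}. Let $0<\eps\le t_0$. Below, $O(\eps)$ denotes a quantity bounded by $\eps$ times a constant that depends only on $Q$.

We first construct the homotopy. By the definition and compactness of $Y$, there are finitely many points $x_\alpha\in\R^n$ and $x_\alpha$-semistable indecomposable modules $X_\alpha$ with the following properties: $|X_\alpha|\ge N$, and the open balls of radius $\eps$ around the $x_\alpha$ cover $Y$. Let $V$ be the set of points of $\partial\Delta$ which lie in one of these balls and have distance less than $t_0$ from $Y$. Choose a partition of unity $(\rho_\alpha)$ on $V$ subordinate to the balls. For $y\in V$ and $0\le t\le1$, put
\[
o(y)=\sum_\alpha\rho_\alpha(y)\frac{\dv X_\alpha}{|X_\alpha|},\qquad h_t(y)=(1-t)y+t\,o(y)\in\Delta.
\]
The map $h_1$ takes values in the convex hull of the vectors $\dv X_\alpha/|X_\alpha|$. On this convex set $q\le\eta<1/L^2$, so it is disjoint from $\gamma$ by Lemma~\ref{quotient}. It remains to prove that $h_t(y)\notin\gamma$ for all $y$ and $t$, provided that $\eps$ is small enough.

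Suppose that $d=h_t(y)\in\gamma$, and write $o=o(y)$. We have $2t_0\le|d-y|\le2t$, so $t\ge t_0$. From now on $\alpha$ ranges over the indices with $\rho_\alpha(y)>0$. For these, $|y-x_\alpha|<\eps$. Since $\la x_\alpha,X_\alpha\ra=0$, we get $|\la y,o\ra|\le C\eps$, and hence
\begin{equation}\label{upper}
\la d,to\ra=t(1-t)\la y,o\ra+t^2q(o)\le C\eps+\eta.
\end{equation}

For a lower bound, let $p=\sum_i\dv P_i$, so that $\la p,X\ra=|X|$ for every module $X$. Choose a rational vector $z\ge0$ and rational numbers $r_\alpha\ge0$ such that
\[
|z-(1-t)y-2C\eps p|\le\eps,\qquad |w-to|\le\eps,\quad\text{where }w=\sum_\alpha r_\alpha\dv X_\alpha.
\]
For every quotient $X'$ of $X_\alpha$ we have $\la x_\alpha,X'\ra\ge0$, and so $\la y,X'\ra\ge-C\eps|X'|$. It follows that
\begin{equation}\label{positive}
\la z,X'\ra\ge(-C\eps+2C\eps-C\eps)|X'|=0.
\end{equation}
The vector $z+w$ is nonnegative and equals $d+O(\eps)$. If $\eps$ is small, in terms of $Q$ and $\gamma$ only, it therefore lies in the cone of some $T^r$. So there are a positive integer $m$ and a module $M\in\add T^r$ such that $mz$ and all $mr_\alpha$ are integral and $\dv M=m(z+w)$.

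Put $X=\bigoplus_\alpha X_\alpha^{mr_\alpha}$. Every quotient of $X$ is filtered by quotients of the $X_\alpha$, so it satisfies~\eqref{positive}. By Lemma~\ref{schofield}, $M$ has a quotient of dimension vector $mw$. Lemma~\ref{quotient} now gives $\la z+w,w\ra\ge|w|^2/L^2$. Hence
\[
\la d,to\ra\ge t^2/L^2-O(\eps)\ge2\eta-O(\eps).
\]
For small $\eps$ this contradicts~\eqref{upper}.
\end{proof}

\subsection{The components of the tilting graph}

\begin{thm}\label{components}
The assignment $U\mapsto U^+$ induces a bijection between the connected components of $\cb(Q)$ and those of $\cg(Q)$.
\end{thm}
\begin{proof}
By Lemma~\ref{onto}, only injectivity remains. First let $n=2$. If $Q$ has at most one arrow, then $\cb(Q)$ is connected. Otherwise $\cb(Q)$ consists of two isolated vertices. In that case $\cg(Q)$ arises from a doubly infinite path by deleting three consecutive vertices, so it also has two components.

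Let $n\ge3$, and let $U\ne U'$ be boundary modules with $U^+$ and $U'^+$ in the same component. Take $\gamma$, $a$ and $b$ as above. By Lemma~\ref{pieces}, it suffices to show that $b$ lies in the component $A$ of $\partial\Delta\setminus Y$ containing $a$. Suppose that it does not. Then $Y\ne\emptyset$, the frontier of $A$ is contained in $Y$, and $b\notin\overline A$. Let $V$ be as in Proposition~\ref{contract}.

Triangulate $\partial\Delta$ so that $a$ and $b$ are interior points of $(n-2)$-simplices. Let $c$ be the sum, with coefficients in $\Z/2$, of the $(n-2)$-simplices that meet $\overline A$. Each simplex of $\partial c$ is a face of a simplex which meets both $\overline A$ and its complement, and which therefore meets $Y$. So for a sufficiently fine triangulation, $\partial c$ is supported in $V$, while $c$ contains $a$ but not $b$.

By Proposition~\ref{contract}, $\partial c=\partial c'$ for a singular chain $c'$ in $\Delta\setminus\gamma$. Thus $c+c'$ is an $(n-2)$-cycle in the affine hull of $\Delta$, which is a copy of $\R^{n-1}$. Close up $\gamma$ to a loop by an arc outside $\Delta$. This loop meets $c+c'$ only at $a$, where it crosses $c$. This is impossible, since intersection numbers of cycles in $\R^{n-1}$ vanish.
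\end{proof}

\section{Non-saturated vertices}\label{nonsat}

\subsection{Mutations with bounded labels}
Let $g_1,\dots,g_n$ be the classes of the members of a cluster. Define $c_1,\dots,c_n\in\Z^n$ by $\la g_j,c_l\ra=\delta_{jl}$. Let $(M,E)$ be obtained from the cluster by deleting its $j$-th member. By Lemma~\ref{perp}, there is a unique indecomposable $S\in M^\perp$ vanishing on $E$, and it is exceptional. We call $S$ the {\it label} of the corresponding edge of $\mc(Q)$. Since $\la g_l,S\ra=0$ for $l\ne j$ and $q(S)=1$, we have $c_j=\pm\dv S$.

Exchanging the $l$-th member replaces $c_l$ by $-c_l$. For $j\ne l$, it replaces $c_j$ by $c_j+m_jc_l$ for some integer $m_j$. As $q$ takes the value $1$ on all these vectors, $m_j=0$ or $m_j=-(c_j,c_l)$ ({\it cf.}~\cite{ST}). In particular, if $|c_l|\le N$, then each $|c_j|$ grows by a factor of at most $\kappa=1+2CN^2$.

\begin{lem}\label{bounded}
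For every $N$, the simple paths in $\mc(Q)$ whose labels all have dimension at most $N$ have bounded length.
\end{lem}
\begin{proof}
Number the members along a path so that each new member inherits the number of the one it replaces. We show by induction on $r$ that there is a bound $L_r$ for such paths in which at most $r$ different numbers are exchanged. Take $L_0=0$.

Consider such a path of length greater than $L_{r-1}$, and let $J$ be the set of exchanged numbers. Any $L_{r-1}+1$ consecutive steps involve every $j\in J$. When the $j$-th member is exchanged, $|c_j|\le N$. Hence $|c_j|\le\kappa^{L_{r-1}+1}N$ for all $j\in J$, at every vertex of the path.

It remains to see that $(c_j)_{j\in J}$ determines the vertex. Let $x=\sum_{l\notin J}g_l$, which is constant along the path. Choose $x'$ with $\la x',c_j\ra=1$ for $j\in J$. For small $\eps>0$, the point $x+\eps x'$ is interior to the cone of any vertex of the path with these $c_j$. By Lemma~\ref{fan} there is only one such vertex.
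\end{proof}

\subsection{The finiteness criterion}
For a vertex $i$, let $Q^{(i)}$ be obtained from $Q$ by deleting $i$ and its neighbours. Let $\ms_i$ be the set of isomorphism classes of exceptional $k(Q\setminus i)$-modules $S$ with $|\la I_i,S\ra|\le1$.

\begin{lem}\label{small}
If $Q^{(i)}$ is a disjoint union of Dynkin quivers, then $\ms_i$ is finite. Otherwise there is an exceptional pair $(S',S'')$ of $k(Q\setminus i)$-modules with $\la I_i,S'\ra=\la I_i,S''\ra=0$ and $|(S',S'')|\ge2$.
\end{lem}
\begin{proof}
Reflect successively at all vertices other than $i$ that admit a path to $i$, each time at a source. This makes $i$ a source. The resulting derived equivalence preserves $P_i$. It therefore preserves $I_i$, the image of $P_i$ under the Serre functor, and the subcategory of objects vanishing at $i$. Both assertions are unaffected by shifting indecomposable objects. So we may assume that $i$ is a source. Then $I_i$ is simple, and $-\la I_i,S\ra=\sum_{i\to j}\dim_kS_j$ for every $S$ vanishing at $i$.

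If $\ms_i$ is infinite, then the normalized dimension vectors of its elements accumulate at a point $x\in\Delta$ which has $q(x)=0$ and is supported on $Q^{(i)}$. This proves the first assertion.

For the second, it suffices to find an exceptional pair supported on $Q^{(i)}$ with $|(S',S'')|\ge2$. If $Q^{(i)}$ has a multiple arrow, take the simple modules at its ends. If not, it has a Euclidean subquiver, say with $l$ vertices. Over this subquiver take a basic regular rigid module with $l-2$ summands. Its perpendicular category has two simple objects and contains the homogeneous modules. These two simple objects form the required pair.
\end{proof}

\begin{thm}\label{finite}
Every component of $\cg(Q)$ has only finitely many non-saturated vertices if and only if each $Q^{(i)}$ is a disjoint union of Dynkin quivers.
\end{thm}
\begin{proof}
The map $U\mapsto U^+$ has finite fibres. By Theorem~\ref{components}, the first condition therefore says that all components of $\cb(Q)$ are finite.

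Suppose that each $Q^{(i)}$ is a union of Dynkin quivers. Let $U,U'$ be adjacent in $\cb(Q)$ with common summand $R$, and let them vanish at $i,i'$ respectively. If $i=i'$, the clusters $(U,\{i\})$ and $(U',\{i'\})$ are adjacent. If $i\ne i'$, both are adjacent to $(R,\{i,i'\})$. By Lemma~\ref{criterion}, these edges have labels in $\bigcup_j\ms_j$, which is finite by Lemma~\ref{small}. Since $\mc(Q)$ is locally finite, Lemma~\ref{bounded} shows that each component of $\cb(Q)$ is finite.

Suppose that some $Q^{(i)}$ is not a union of Dynkin quivers, and take $(S',S'')$ from Lemma~\ref{small}. The left perpendicular category of this pair in $\mod k(Q\setminus i)$ is the module category of an acyclic quiver with $n-3$ vertices~\cite{CB1}. Let $F$ be its basic projective generator. The category $F^\perp\cap\mod k(Q\setminus i)$ has two simple objects, and $S',S''$ form a basis of its Grothendieck group. So it is representation-infinite, and $\la I_i,-\ra$ vanishes on it.

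By Lemma~\ref{perp}, the clusters of $Q\setminus i$ containing $F$ form a doubly infinite path. Each further member occurs in just two of them, so all but finitely many are boundary modules of $Q$. Consecutive ones are adjacent in $\cb(Q)$ by Lemma~\ref{criterion}. Hence $\cb(Q)$ has an infinite component.
\end{proof}

\section{Disconnectedness in wild type}\label{disconnected}

\subsection{Finite components of the boundary graph}
In this subsection $Q$ is connected, and $i$ is a vertex such that $Q'=Q\setminus i$ is connected and not Dynkin. We write $\tau$ and $\Phi$ for the Auslander--Reiten translation of $\md^b(kQ')$ and the Coxeter transformation of $Q'$. The indecomposable projective $kQ'$-modules are denoted by $P'_j$.

\begin{lem}\label{escape}
Let $X$ be as in Lemma~\ref{growth}. Then $|\la I_i,\Phi^{-m}\dv X\ra|\to\infty$ as $m\to\infty$.
\end{lem}
\begin{proof}
We have $\dv I_i=e_i+\sum_{j\to i}\dv I_j$. As $Q$ is acyclic, each $I_j$ in this sum is the injective $kQ'$-module at $j$. For $x$ supported on $Q'$, it follows that $\la I_j,x\ra=-\la\Phi^{-1}x,I_j\ra=-(\Phi^{-1}x)_j$. Hence
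\[
-\la I_i,x\ra=\sum_{i\to j}x_j+\sum_{j\to i}(\Phi^{-1}x)_j.
\]
At least one of the sums is nonempty, because $Q$ is connected. Now apply Lemma~\ref{growth}.
\end{proof}

\begin{prop}\label{many}
The graph $\cb(Q)$ has infinitely many finite components.
\end{prop}
\begin{proof}
If $Q'$ is wild, let $K$ be the set of all its vertices. If $Q'$ is Euclidean, let $K$ be the set of its vertices $j$ with $\la\delta,e_j\ra\ne0$. In both cases $|K|\ge2$. In the Euclidean case this holds because $\la\delta,-\ra$ is nonzero but vanishes on the sincere vector $\delta$. Put
\[
F_m=\bigoplus_{j\in K}\tau^{-m}P'_j,
\]
and let $\cp_m$ be the set of basic tilting $kQ'$-modules with $F_m$ as a summand. These are boundary modules of $Q$.

The set $\cp_m$ contains $\tau^{-m}kQ'$, so $\bigcup_{m\ge m_0}\cp_m$ is infinite for every $m_0$. The Grothendieck group of $F_m^\perp\cap\mod kQ'$ is spanned by the vectors $\Phi^{-m}e_l$, where $l$ runs through the vertices of $Q'$ outside $K$. The form $q$ is positive definite on this span. By Lemma~\ref{perp}, each $\cp_m$ is finite. It therefore suffices to prove that, for large $m$, no edge of $\cb(Q)$ leaves $\cp_m$.

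Let $U\in\cp_m$, and let $R$ be a summand of $U$ with $\#R=n-2$. We distinguish two cases.

Case 1: $F_m$ is a summand of $R$. For large $m$ the support of $F_m$ is all of $Q'$, by Lemma~\ref{growth}. Then every boundary module containing $R$ vanishes at $i$, and so belongs to $\cp_m$.

Case 2: $U=R\oplus\tau^{-m}P'_j$ for some $j\in K$. Let $S$ be the indecomposable module in $R^\perp\cap\mod kQ'$. The object $\tau^mS$ is a shift of an exceptional $kQ'$-module $X$. Since $S\in R^\perp$, the module $X$ vanishes on $K\setminus\{j\}$. It does not vanish at $j$, since otherwise $S$ would be perpendicular to the tilting $kQ'$-module $U$.

If $Q'$ is wild, then $X$ is simple. If $Q'$ is Euclidean, then $X$ is supported on a proper subquiver of $Q'$, and $\la\delta,X\ra=\la\delta,e_j\ra\dim_kX_j\ne0$. In either case $X$ belongs to a finite set of modules which is independent of $m$ and $U$, and to which Lemma~\ref{escape} applies. As $\dv S=\pm\Phi^{-m}\dv X$, we get $|\la I_i,S\ra|\ge2$ for all large $m$. By Lemma~\ref{criterion}, $R^\perp$ is representation-infinite, so $R$ gives no edge of $\cb(Q)$.
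\end{proof}

\subsection{The conjectures of Unger and of Happel--Unger}

\begin{thm}\label{wild}
Let $Q$ be a connected wild acyclic quiver. Then $\cg(Q)$ has two connected components if $n=2$, and infinitely many if $n\ge3$.
\end{thm}
\begin{proof}
The case $n=2$ was treated in the proof of Theorem~\ref{components}. Let $n\ge3$. The quiver $Q$ has a subquiver that is Euclidean or consists of two vertices joined by several arrows. This subquiver is proper, because $Q$ is wild and $n\ge3$. Adding adjacent vertices one at a time, we obtain a connected non-Dynkin subquiver with $n-1$ vertices. Now apply Proposition~\ref{many} and Theorem~\ref{components}.
\end{proof}

A Dynkin or Euclidean quiver has only finitely many boundary modules. Thus, for connected $Q$, the graph $\cg(Q)$ has infinitely many components exactly when $Q$ is wild and $n\ge3$.

\begin{cor}\label{HUconj}
Let $\mh$ be a connected hereditary abelian $k$-category with finite dimensional $\Hom$ and $\Ext$ spaces and with a tilting object. Suppose that $\mh$ is derived equivalent to a wild hereditary algebra, or to a weighted projective line of tubular or wild type. Then the tilting graph of $\mh$ is connected if and only if $\mh$ has no nonzero projective object.
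\end{cor}
\begin{proof}
If $\mh$ has no nonzero projective object, its tilting graph is connected by~\cite[Theorem 1.1]{FG}. Otherwise $\mh\simeq\mod kQ$ for a connected acyclic quiver $Q$, by a theorem of Happel ({\it cf.}~\cite[Proposition 2.1]{FG}). The hypothesis on $\md^b(\mh)$ forces $Q$ to be wild, and Theorem~\ref{wild} applies.
\end{proof}

\end{document}
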